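# The structure of finite edge-primitive graphs, including the twisted wreath case

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main O'Nan–Scott reduction of Giudici and Li says that an edge-primitive graph whose group has twisted wreath type is complete bipartite. We show that this is false, even for vertex-primitive graphs. We replace the reduction by a structure theorem that has a converse and needs no hypothesis on the vertex action. We determine exactly which combinations of edge and vertex types occur, and prove that the edge type is an invariant of the graph. In the diagonal and twisted wreath cases we also determine the full automorphism groups and solve the isomorphism problem.

## 1. Introduction

All groups and graphs are finite. A **pair** $(\Gamma,G)$ consists of a connected simple regular graph $\Gamma$ of valency $d\ge3$ that is not complete bipartite, and a group $G\le\operatorname{Aut}\Gamma$ that is primitive on edges. The only other connected edge-primitive graphs are stars, cycles of prime length and the graphs $K_{n,n}$. In a pair, $G$ is arc-transitive [GL, Lemma 3.4].

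The *type* of a pair is the O'Nan–Scott type of $G$ on edges (see §2). Let $G^*$ be the stabiliser of the two halves if $\Gamma$ is bipartite, and $G$ otherwise. As in [GL], $G$ is *biprimitive* on vertices if it is imprimitive and all its nontrivial block systems have two parts. Throughout, $T$ is a nonabelian simple group.

### Previous results

Giudici and Li [GL, Theorem 1.1] showed that one can pass to a vertex-primitive or vertex-biprimitive quotient. For such pairs, their Theorem 1.2 asserts that the types of $G$ on edges and of $G^*$ on vertices are

$$(\mathrm{AS},\mathrm{AS}),\quad(\mathrm{PA},\mathrm{PA}),\quad(\mathrm{SD},\mathrm{CD})\quad\text{or}\quad(\mathrm{CD},\mathrm{CD}).$$

They describe the diagonal cases by two partitions of the simple factors of the socle (Proposition 6.5), and attach an almost simple example to each PA example (Proposition 6.15).

To my knowledge this is still the best general structure theorem. Using it, Lu [Lu] proved that $G$ is almost simple if it is 2-arc-transitive. Other work classifies special families: small valency [W, GFL], 4-arc-transitive graphs [LZ], graphs with soluble edge stabilisers [HLL], and some 3-arc-transitive graphs [GK].

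The list above is incomplete, because [GL, Proposition 6.13], which excludes type TW, is false. Section 4 gives a short counterexample and locates the error.

### Constructions

**Powers.** Let $(\Sigma,B)$ be a pair whose socle is not arc-transitive, for example a bipartite pair. The socle has two orbits on arcs, which are opposite orientations of $\Sigma$. Fix one. The graph $\Sigma^m$ joins $(x_1,\dots,x_m)$ to $(y_1,\dots,y_m)$ whenever $x_j\to y_j$ for all $j$. Isolated vertices are discarded. (Compare [GL, Constructions 5.1 and 5.3].)

**Folds.** A *fold* of a pair $(\Gamma,G)$ is the quotient of $\Gamma$ by a $G$-invariant vertex partition in which vertices in the same part have the same stabiliser in $\operatorname{soc}G$.

**Coset graphs.** For $P,P'\le N$, the bipartite graph $\operatorname{Cos}(N;P,P')$ has vertex set $[N:P]\sqcup[N:P']$ and edges $\{Px,P'x\}$ for $x\in N$.

**The graph $F(T)$.** Let $N$ be the group of all maps $T\to T$ under pointwise multiplication. Let $P$ be the subgroup of constant maps, and let $\iota$ be the map $x\mapsto x$. The graph $F(T)$ has vertex set $[N:P]$ and edges $\{Pf,P\iota f\}$ for $f\in N$.

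**$T$-graphs.** These are a version of the usual gain graphs. A *$T$-graph* $\Lambda$ is a bipartite multigraph with parts $U,W$, edge set $I$ and no isolated vertices, together with:

- a group $T_x\cong T$ for each vertex $x$;
- an isomorphism $\gamma_i:T_u\to T_w$, the *gain*, for each edge $i$ with ends $u\in U$ and $w\in W$.

Put $T_i=\{(t,t^{\gamma_i})\}\le T_u\times T_w$. An isomorphism of $T$-graphs consists of a multigraph isomorphism taking parts to parts (in either order), and isomorphisms of the vertex groups that carry each $T_i$ to the group of the image edge.

Let $N(\Lambda)=\prod_{i\in I}T_i$, an external direct product. If $x$ is an end of $i$, the projection $T_i\to T_x$ is an isomorphism. So $T_x$ embeds diagonally in the product of the $T_i$ over the edges at $x$. Using these embeddings, define

$$P_U=\prod_{u\in U}T_u,\qquad P_W=\prod_{w\in W}T_w,\qquad D(\Lambda)=\operatorname{Cos}(N(\Lambda);P_U,P_W).$$

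A connected $T$-graph is **admissible** if it is of one of three kinds.

- **Constant.** The underlying graph is simple, regular of valency at least 3, and edge-primitive ($K_{n,n}$ is allowed). All $T_x$ equal $T$, and all gains are the identity.
- **Saturated.** $\operatorname{Aut}\Lambda$ is arc-transitive, and parallel edges have distinct gains. The set of gains between any two adjacent vertices is closed under composition with inner automorphisms.
- **Twisted.** The underlying graph is simple of valency at least 3, and $\operatorname{Aut}\Lambda$ is arc-transitive. The stabiliser $Q$ of an edge $i$ acts by a homomorphism $\varphi:Q\to\operatorname{Aut}T_i$ whose image contains $\operatorname{Inn}T_i$, and $\varphi$ extends to no larger subgroup of $\operatorname{Aut}\Lambda$.

Let $\Lambda_T$ be the saturated $T$-graph with two vertices and one edge for each inner automorphism of $T$. Write $m\Lambda$ for $m$ disjoint copies of $\Lambda$, so that $D(m\Lambda)=D(\Lambda)^m$.

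### New results

**Theorem A.** Let $(\Gamma,G)$ be a pair. Then $N=\operatorname{soc}G\cong T^k$ is a minimal normal subgroup, and exactly one of the following holds.

1. $G$ is almost simple.
2. The type is PA. There is a bipartite almost simple pair $(\Sigma,B)$ with socle $T$ such that $G$ acts edge-primitively on $\Sigma^k$, with $N$ acting coordinatewise, and $\Gamma$ is a fold of $(\Sigma^k,G)$. If $G$ is vertex-primitive or biprimitive, then $\Gamma$ is itself the $k$th power of the graph of an almost simple pair.
3. The type is SD or CD, and $\Gamma\cong D(\Lambda)^m$ with $\Lambda$ constant. The type is SD exactly when $m=1$.
4. The type is TW and $\Gamma$ is bipartite. Then $\Gamma\cong D(\Lambda)^m$ with $\Lambda$ saturated or twisted.
5. The type is TW and $\Gamma$ is not bipartite. Then $\Gamma\cong F(T)^m$.

Conversely, all powers and folds of pairs are edge-primitive. Every graph described in (3)–(5), for every $T$ and $m\ge1$, belongs to a pair of the stated type.

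Case (3) is recursive: its input is a smaller bipartite edge-primitive graph.

**Theorem B.** In every pair, $G^*$ is faithful and quasiprimitive on each of its vertex orbits. The following table lists all possible types, and says exactly which occur with $G$ vertex-primitive or biprimitive.

| $G$ on edges | $G^*$ on vertices | vertex-primitive | biprimitive |
|---|---|---|---|
| AS | AS | yes | yes |
| PA | PA | yes | yes |
| SD | CD | no | yes |
| CD | CD | no | yes |
| TW | SD | yes | no |
| TW | CD | yes | yes |

**Theorem C.**

(a) For every pair $(\Gamma,G)$, the groups $G$ and $\operatorname{Aut}\Gamma$ have the same type, and their socles have the same number of simple factors. In types SD, CD and TW the socles are equal.

(b) If $\Lambda$ is admissible, then $\operatorname{Aut}(D(\Lambda)^m)$ is the subgroup $N(m\Lambda)\operatorname{Aut}(m\Lambda)$ of $\operatorname{Aut}N(m\Lambda)$. The graph $D(\Lambda)^m$ determines $m$, and determines $T$ and $\Lambda$ up to isomorphism.

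(c) $\operatorname{Aut}(F(T)^m)\cong\operatorname{Aut}(D(\Lambda_T)^m)$. In particular,
$$\operatorname{Aut}F(T)\cong T^{|T|}\rtimes\big((T\times T).(\operatorname{Out}T\times C_2)\big).$$

The missing class is large. Take any connected bipartite arc-transitive graph, and replace each edge by $|T|$ edges carrying the inner automorphisms of $T$. The result is saturated. So, by Theorem C, for each $T$ the connected bipartite arc-transitive graphs inject into the edge-primitive graphs of type TW.

**Corollary D.** In a pair $(\Gamma,G)$, the group $G$ is almost simple if $d$ is square-free, if $d\le8$, or if $G$ is 2-arc-transitive. The bound 8 is sharp.

The 2-arc-transitive case is Lu's theorem. We reprove it because the proof in [Lu] uses the exclusion of type TW.

We do not classify the almost simple pairs. The folds in (2) and the $T$-graphs in (4) are characterised rather than listed.

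## 2. Quoted results

For $N=T_1\times\dots\times T_k$ with $T_i\cong T$, let $\pi_i$ be the projections. A *strip* is a full diagonal subgroup of $\prod_{i\in J}T_i$, and $J$ is its *support*. We identify $N$ with $\operatorname{Inn}N$.

**Scott's lemma [S].** A subdirect subgroup of $N$ is a direct product of strips whose supports partition $\{1,\dots,k\}$. In particular it is self-normalising in $N$, and full diagonal subgroups of $T\times T$ are maximal.

**O'Nan–Scott theorem** ([LPS2], with the names used in [GL, §4]). Let $G$ be primitive with socle $N$ and point stabiliser $E$. In type HA, $N$ is abelian and regular. In types HS and HC, $N$ is the product of two regular nonabelian minimal normal subgroups. Otherwise $N=T_1\times\dots\times T_k$ is minimal normal, $C_G(N)=1$, and one of the following holds.

- AS: $k=1$ and $N\cap E\ne1$.
- PA: $k\ge2$ and $N\cap E=\prod R_i$ with $1<R_i<T_i$.
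- SD or CD: $N\cap E$ is subdirect, with one strip or several strips respectively.
- TW: $k\ge2$, $N\cap E=1$, and $N_E(T_i)$ induces all inner automorphisms of $T_i$.

**Twisted wreath criterion** ([B, Lemmas 3.1 and 3.2]; see [GL, Lemma 4.1]). Let $E$ act on $N=T^k$, transitively on the simple factors. Suppose the image of $\varphi:N_E(T_1)\to\operatorname{Aut}T_1$ contains $\operatorname{Inn}T_1$. Then $N$ has no proper nontrivial $E$-invariant subgroup if and only if $\varphi$ extends to no larger subgroup of $E$.

We also use that $4$ divides $|T|$, that $\operatorname{Out}T$ is soluble, and that a nontrivial subgroup of $\operatorname{Aut}T$ normalised by $\operatorname{Inn}T$ contains $\operatorname{Inn}T$.

The next two results are needed only for Theorem C.

**(I1)** (Part of the classification of inclusions of primitive groups [LPS1, P].) If $G\le X\le\operatorname{Sym}\Omega$ are primitive, $X$ is almost simple, and $\operatorname{soc}G$ is nonabelian and not simple, then $X\ge\operatorname{Alt}\Omega$.

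**(I2)** ([BPS, Theorem 1.1 and Lemma 5.2(i)].) Suppose $T$ acts on sets $\Delta_1,\dots,\Delta_s$ of the same size greater than 1, where $s\ge2$, and is transitive on their product. Then $s=2$ and $T$ is primitive on each $\Delta_j$.

## 3. The socle

For a pair $(\Gamma,G)$, fix an edge $e=\{v,w\}$. Put $N=\operatorname{soc}G$, $E=G_e$ and $A=G_{vw}$, and choose $g\in E\setminus A$. Since $E$ is maximal in $G=NE$:

**(M)** No $E$-invariant subgroup lies strictly between $N_e$ and $N$.

**Lemma 1.** Suppose $N$ is not arc-transitive. Then $N_e=N_v\cap N_w$, and $|N_v:N_e|$ is $d$ or $d/2$. Moreover $\langle N_v,N_w\rangle=N$, but $N_vN_w\ne N$.

*Proof.* As $N$ is edge-transitive, no element of $N$ reverses an edge. So $N_e=N_v\cap N_w$. The index is $d$ if $N$ has two vertex orbits, and $d/2$ if it has one. Now (M) gives $\langle N_v,N_w\rangle=N$.

Suppose $N=N_vN_w$. Both factors are proper, since $\Gamma$ is not a star. A group is not the product of two conjugate proper subgroups, so $N$ has two vertex orbits. Then $N_v$ is transitive on $w^N$, and $\Gamma$ is complete bipartite, a contradiction. ∎

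**Proposition 2.** The type is AS, PA, SD, CD or TW. If it is not AS, then $N$ is not arc-transitive and $A$ is transitive on the simple factors of $N$.

*Proof.* An abelian socle is regular on edges, and Lemma 1 excludes it. Next we observe:

$(*)$ If $N$ is not arc-transitive and $N=N_1\times N_2$, then $N_e$ does not project onto both factors.

Otherwise $N_v=(N_v\cap N_1)N_e$ with $N_v\cap N_1\trianglelefteq N$, and likewise for $w$. Then $N_vN_w$ is a subgroup, contrary to Lemma 1.

In types HS and HC, the group $N_e$ is perfect, so it does not reverse $e$. Thus $(*)$ excludes these types. In types SD, CD and TW, the group $N_e$ is perfect or trivial, so $N$ is not arc-transitive.

Consider type PA. By (M), $N_e$ is self-normalising in $N$, so each $R_i$ is self-normalising in $T_i$. Suppose $N$ is arc-transitive. Then $E=N_eA$, so $A$ is transitive on the factors, and no $R_i$ lies in the index 2 subgroup $N_{vw}$ of $N_e$. As $k\ge2$, it follows that $\pi_i(N_{vw})=R_i$.

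Hence $\prod\pi_i(N_v)$ contains $N_e$ and is $E$-invariant. It differs from $N_e$ since $d\ge3$, so it equals $N$. Thus $N_v\cap T_i\trianglelefteq T_i$. Since $A$ is transitive on the factors and $N_v\ne N$, we get $N_v\cap T_i=1$. So $|R_i|=2$. But a self-normalising subgroup of order 2 is a Sylow subgroup, contradicting $4\mid|T|$. (This last step also appears in [Lu].)

Finally, suppose $A$ is intransitive on the factors. Then $N=N_1\times N_2$, where $A$ normalises each $N_j$ and $g$ swaps them. Let $Y_j$ be the projection of $N_e$ to $N_j$. By (M) and $(*)$, we have $N_e=Y_1\times Y_2$. There is no $A$-invariant $L$ with $Y_j<L<N_j$, since $L\times L^g$ would violate (M).

If $N_v$ contains one $N_j$, then $N_w$ contains the other, and $N=N_vN_w$. Otherwise $N_v\cap N_j=Y_j$ for both $j$. Since $N_v>N_e$, Goursat's lemma then shows that $N_v$ projects onto both $N_j$, and that $|N_v:N_e|=|N_j:Y_j|$. So $|N_v:N_e|^2=|N:N_e|$, and again $N=N_vN_w$. Both cases contradict Lemma 1. ∎

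Since $N$ is perfect, $\Gamma$ is bipartite exactly when $N$ has two vertex orbits. In that case $\Gamma\cong\operatorname{Cos}(N;N_v,N_w)$. In all cases $G^*=NG_v$.

Also, $N_v$ is not normal in $N$. If $N$ is arc-transitive this is clear, and otherwise it follows from Lemma 1.

## 4. Constructions and the counterexample

**Lemma 3.** Let $N=T^k$, and let $E\le\operatorname{Aut}N$ be transitive on the simple factors. Let $\{P,P'\}$ be an $E$-orbit of two subgroups, and put $Z=P\cap P'$. Suppose that $|P:Z|\ge3$, that $PP'\ne N$, and that no $E$-invariant subgroup lies strictly between $Z$ and $N$. Then $(\operatorname{Cos}(N;P,P'),NE)$ is a pair with socle $N$ and $N_e=Z$.

*Proof.* The invariant subgroup $\langle P,P'\rangle$ equals $N$, so the graph is connected. It is not complete bipartite since $PP'\ne N$. The group $N\rtimes E$ acts on it with edge stabiliser $Z\rtimes E$, which is maximal. Its minimal normal subgroup $N$ acts faithfully. By Proposition 2, $N$ is the socle of the induced group and has trivial centraliser there. So the induced group is $NE\le\operatorname{Aut}N$. ∎

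**Lemma 4.** The quotient map from a pair to any of its folds is bijective on edges. Hence the fold is $G$-edge-primitive.

*Proof.* The group $N$ is perfect and $N_v$ is not normal in it, so $N_v$ has at least three conjugates. Thus there are at least three parts. By connectivity and edge-transitivity, no edge lies within a part. The edges between two adjacent parts form a proper block, so there is only one. (This is the argument of [GL, Theorem 1.1].) ∎

**Lemma 5.** Let $(\Sigma,B)$ be a pair whose socle $L$ is not arc-transitive. Let $B^+$ be the index 2 subgroup preserving the orientation, and put
$$G=\{(b_1,\dots,b_m)\sigma\in B\wr S_m:\ b_1B^+=\dots=b_mB^+\}.$$
Then $(\Sigma^m,G)$ is a pair with socle $L^m$. If $B^*$ is primitive on its vertex orbits, so is $G^*$.

*Proof.* The edges of $\Sigma^m$ are the $m$-tuples of edges of $\Sigma$. Let $L_e^m<Y\le L^m$ be invariant under the stabiliser of $(e,\dots,e)$. By (M) for $B$, and symmetry, $Y$ projects onto each copy of $L$.

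The group $B_e^+$ is nontrivial, since $L_e\ne1$ or $B$ has type TW. As $B_e^+\times1\times\dots\times1$ normalises $Y$, the group $Y$ contains $[L,B_e^+]\times1\times\dots\times1\ne1$. So $Y$ meets the first copy of $L$ in a nontrivial normal $B_e$-invariant subgroup, which must be $L$. Hence $Y=L^m$, and $G$ is edge-primitive.

The graph $\Sigma^m$ is regular of valency at least 3. It is connected, since its components give blocks of edges. If $\Sigma$ is bipartite, then $\Sigma^m$ is clearly not complete bipartite. Otherwise the perfect group $L^m$ is vertex-transitive, so $\Sigma^m$ is not bipartite. The minimal normal subgroup $L^m$ is the socle by Proposition 2.

For the last claim, let $L_v^m<Y\le L^m$ be invariant under the stabiliser of $(v,\dots,v)$. Again $Y$ projects onto each copy of $L$. It meets each copy in a normal $B_v$-invariant subgroup containing $L_v$. As $L_v$ is not normal in $L$, primitivity forces this subgroup to be $L$. ∎

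**Proposition 6.** For every $T$, the graph $F(T)$ has $|T|^{|T|-1}$ vertices and valency $2|T|$. It admits a group that is primitive of type TW on edges and primitive of type SD on vertices.

*Proof.* Take $N,P,\iota$ as in the definition of $F(T)$, and put
$$P'=P^\iota=\{x\mapsto x^{-1}tx:\ t\in T\}.$$
Then $P\cap P'=1$. A direct check shows that $E=(T\times T)\rtimes\langle\sigma\rangle=T\wr C_2$ acts on $N$ by
$$f^{(a,b)}(x)=a^{-1}f(bxa^{-1})\,a,\qquad f^\sigma(x)=x^{-1}f(x^{-1})\,x.$$
The subgroup $T\times T$ normalises $P$ and $P'$, and $\sigma$ swaps them.

The stabiliser of the coordinate $x=1$ is $Q=\{(a,a)\}\times\langle\sigma\rangle$, which is maximal in $E$. It acts on that coordinate by a homomorphism $\varphi$ with image $\operatorname{Inn}T$. Suppose $\varphi$ extended to $E$. The images of the two copies of $T$ would be nontrivial and normalised by $\operatorname{Inn}T$. Both would then contain $\operatorname{Inn}T$, although they commute. So $\varphi$ does not extend.

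By the twisted wreath criterion and Lemma 3, $(\operatorname{Cos}(N;P,P'),NE)$ is a pair of type TW. Its graph is $D(\Lambda_T)$, the edge $x$ of $\Lambda_T$ having gain $t\mapsto xtx^{-1}$.

Since $P$ is self-normalising, the classes of vertices with equal $N$-stabiliser are the sets $\{P'f,P\iota f\}$. The corresponding fold is $F(T)$. Lemma 4 gives edge-primitivity and the valency. Finally, the overgroups of $P$ in $N$ correspond to partitions of the coordinate set, on which $T\times T$ is primitive. So the vertex action is primitive of type SD. ∎

**The error in [GL].** The proof of [GL, Proposition 6.13] assumes that if $\varphi|_{Q\cap A}$ extends to a subgroup $R\le A$, then $\varphi$ extends to $\langle Q,R\rangle$. In the example above, $\varphi|_{Q\cap A}$ extends to $R=A=T\times T$ by either projection, but $\varphi$ does not extend to $E$.

**Example 7 (a twisted $T$-graph).** Join each point of $\mathrm{PG}(3,2)$ to the eight planes not containing it. The group $E=\operatorname{Aut}\mathrm{GL}_4(2)\cong S_8$ is arc-transitive on this graph. Its edge stabiliser $\mathrm{GL}_3(2).2$ is maximal [GL, Example 2.2].

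For a vertex $x$, let $H_x=2^3{:}\mathrm{GL}_3(2)$ be its stabiliser, and put $T_x=H_x/O_2(H_x)$. For adjacent $u,w$, the Levi subgroup $H_u\cap H_w$ maps isomorphically onto both $T_u$ and $T_w$. This defines the gains, and $E$ acts on the resulting $T$-graph $\Lambda$.

Every homomorphism $S_8\to\operatorname{Aut}\mathrm{GL}_3(2)$ kills $A_8$. By the criterion, $E$ normalises no proper nontrivial subgroup of $N(\Lambda)$, so neither does $\operatorname{Aut}\Lambda$. By the criterion again, $\Lambda$ is twisted.

## 5. Product action: proof of Theorem A(2)

Let $(\Gamma,G)$ have type PA, with $N_e=\prod R_i$. Put
$$H_i=\pi_i(N_v),\qquad L_i=N_v\cap T_i,\qquad L_i'=N_w\cap T_i.$$
By Proposition 2, $A$ permutes each of these families transitively, and $L_i\cap L_i'=R_i$.

We have $R_i\le L_i\trianglelefteq H_i$. Since $N_v\ne N$, we have $L_i\ne T_i$, and hence $H_i\ne T_i$. Since $N_v\ne N_e$, we have $H_i\ne R_i$. As $R_i$ is self-normalising, it follows that $L_i\ne R_i$ and $|L_i:R_i|\ge3$. Also $L_iL_i'\ne T_i$, since otherwise $N=N_vN_w$.

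Let $E_1\le\operatorname{Aut}T_1$ be induced by $N_E(T_1)$. As $A$ is transitive on the factors, $N_E(T_1)\not\le A$. So $E_1$ interchanges $L_1$ and $L_1'$. No $E_1$-invariant subgroup lies strictly between $R_1$ and $T_1$, since the product of its $E$-conjugates would violate (M). By Lemma 3,
$$\Sigma=\operatorname{Cos}(T_1;L_1,L_1'),\qquad B=T_1E_1$$
form a bipartite almost simple pair.

Put $P=\prod L_i$ and $P'=\prod L_i'$. Conjugation by elements of $A$ identifies all the triples $(T_i,L_i,L_i')$. Hence $\operatorname{Cos}(N;P,P')\cong\Sigma^k$. By Lemma 3, $G$ acts edge-primitively on this graph.

The map $Pn\mapsto v^n$, $P'n\mapsto w^n$ onto $\Gamma$ is $G$-equivariant and bijective on edges. Every preimage of a vertex $y$ has $N$-stabiliser $\prod(N_y\cap T_i)$. So $\Gamma$ is a fold of $(\Sigma^k,G)$.

Now let $G$ be vertex-primitive or biprimitive. Then $G^*$ is primitive on $v^N$, so no $G_v$-invariant subgroup lies strictly between $N_v$ and $N$. Therefore $N_v=\prod H_i=P$, and $N_v$ is self-normalising in $N$.

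If $\Gamma$ is bipartite, this gives $\Gamma\cong\Sigma^k$. Otherwise the vertices of $\Gamma$ correspond to the conjugates of $P$, and one $N$-orbit of arcs consists of the pairs $(P^n,P'^n)$. Then $\Gamma\cong\bar\Sigma^k$, where $\bar\Sigma$ is the fold of $\Sigma$ identifying all vertices with equal $T_1$-stabiliser. ∎

## 6. Diagonal and twisted wreath types

Two subdirect subgroups $P,P'$ of $N=T^k$ determine a $T$-graph. Its edges are the simple factors of $N$. Its two parts are the strips of $P$ and the strips of $P'$. Incidence is given by supports, and the gains come from the projections.

By Scott's lemma, this construction is inverse to $\Lambda\mapsto(N(\Lambda);P_U,P_W)$. When $P_U\ne P_W$, it identifies $\operatorname{Aut}\Lambda$ with the stabiliser of $\{P_U,P_W\}$ in $\operatorname{Aut}N(\Lambda)$.

The elements of $Z=P_U\cap P_W$ correspond to the families $(t_x)$ with $t_w=t_u^{\gamma_i}$ for every edge $i$ with ends $u,w$. If $\Lambda$ is connected, such a family is determined by any one entry.

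**Proposition 8.** A connected $T$-graph $\Lambda$ is admissible if and only if all of the following hold, where $N=N(\Lambda)$.

- (i) $\operatorname{Aut}\Lambda$ is arc-transitive.
- (ii) The stabiliser of an edge $i$ induces all inner automorphisms of $T_i$.
- (iii) $P_U\ne P_W$ and $P_UP_W\ne N$.
- (iv) No $\operatorname{Aut}\Lambda$-invariant subgroup lies strictly between $Z$ and $N$.

Moreover, $Z\cong T$ if $\Lambda$ is constant, and $Z=1$ for the other two kinds.

*Proof.* Under (i) and (ii), every nontrivial invariant subgroup of $N$ is subdirect.

If all gains are the identity, then $Z$ is the diagonal of $T^I$, and its overgroups correspond to the partitions of $I$. Also $\operatorname{Aut}\Lambda$ is then the product of $\operatorname{Aut}T$ and the automorphism group of the multigraph. So in this situation (iv) says that the multigraph has no nontrivial invariant partition of its edges.

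**Assume (i)–(iv).**

*Case 1: $Z\ne1$.* Then $Z$ projects isomorphically onto each $T_x$. Identifying each $T_x$ with $Z$ makes all gains the identity, so the multigraph is edge-primitive. Its classes of parallel edges are blocks. There is more than one class, since $P_U\ne P_W$. So the graph is simple and has more than one edge. It is not an even cycle, whose two perfect matchings would be blocks. Thus the valency is at least 3, and $\Lambda$ is constant.

*Case 2: $Z=1$ and the graph is simple.* By (iii), $|U|+|W|<|I|$, so the valency is at least 3. By the twisted wreath criterion, $\Lambda$ is twisted.

*Case 3: $Z=1$ and there are parallel edges.* Consider the elements $n\in N$ with $n_i=n_j$ whenever $i,j$ are parallel and have equal gains. They form an invariant subgroup containing $P_U$. By (iv) it is $N$, so parallel edges have distinct gains.

Let $i\ne j$ both join $u$ and $w$. The stabiliser of $i,u,w$ has index 2 in the stabiliser of $i$, so it still induces $\operatorname{Inn}T_i$. The same holds for $j$. Hence the stabiliser of $u,w$ induces on $T_u\times T_w$ all conjugations by elements of $T_i$ and $T_j$. These are distinct maximal subgroups, so it induces all inner automorphisms of $T_u\times T_w$. It also permutes the groups of the edges joining $u$ and $w$. Therefore $\Lambda$ is saturated.

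**Conversely, assume $\Lambda$ is admissible.** Condition (i) holds. The valency is at least 3, so $|U|+|W|<|I|$ and $P_UP_W\ne N$.

If $\Lambda$ is constant, the remaining claims follow from the opening remarks and $|U|\ge3$. If $\Lambda$ is twisted, they follow from the criterion, which also forces the proper invariant subgroup $Z$ to be trivial.

Let $\Lambda$ be saturated. A family in $Z$ has each entry fixed by all inner automorphisms, so $Z=1$. This gives (iii).

For each vertex $x$, the group $J_x=\operatorname{Inn}T_x$ acts on $\Lambda$. It fixes all vertices, acts trivially on the other vertex groups, and permutes the edges at $x$ according to their gains. It moves every edge at $x$ and fixes all other edges. The groups $J_x$ commute with one another, and $\operatorname{Aut}\Lambda$ permutes them as it permutes the vertices.

For an edge $i$ with ends $u,w$, let $J_i\le J_u\times J_w$ be the diagonal subgroup corresponding to $T_i$. It fixes $i$ and induces $\operatorname{Inn}T_i$. This gives (ii).

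For (iv), suppose $1<Y<N$ is invariant. Then $Y$ is subdirect, and has a strip $S$ whose support contains two edges $i\ne j$. Any automorphism fixing an edge of this support normalises $S$.

We may assume that $i$ and $j$ are parallel. Otherwise $j$ has an end $x$ that is not on $i$. Then $J_x$ fixes $i$ and moves $j$ to a parallel edge, which is therefore also in the support.

So let $i,j$ have ends $u,w$. The group $J_u\times J_w=\langle J_i,J_j\rangle$ normalises $S$, and $J_i$ induces $\operatorname{Inn}S$. The images of $J_u$ and $J_w$ in $\operatorname{Aut}S$ are thus normalised by $\operatorname{Inn}S$, so each is trivial or contains $\operatorname{Inn}S$. They commute and are not both trivial. Hence exactly one is trivial. But an automorphism reversing $i$ normalises $S$ and swaps $J_u$ and $J_w$. This contradiction proves (iv). ∎

**Completion of the proof of Theorem A.** Let $(\Gamma,G)$ have type SD, CD or TW. In each case $N_E(T_i)$ induces all inner automorphisms of $T_i$. So does $N_A(T_i)$, which has index at most 2 in it. Since $N_v\ne1$ and $A$ is transitive on the factors, $N_v$ is subdirect. So is $N_w$.

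Let $\Lambda'$ be the $T$-graph of $(N;N_v,N_w)$. The group $A$ is transitive on its edges and $g$ swaps its parts, so $E$ is arc-transitive on it. Thus $\Lambda'\cong m\Lambda$ for a connected $\Lambda$ satisfying (i) and (ii). Since $\Lambda$ has an automorphism swapping its parts, the components can be identified compatibly with the parts.

Condition (iii) follows from Lemma 1. If $Y$ violated (iv), then $Y^m$ would violate (M). So $\Lambda$ is admissible, and
$$\operatorname{Cos}(N;N_v,N_w)\cong D(\Lambda)^m,\qquad N_e=Z^m.$$
If $\Gamma$ is bipartite, this gives (3) or (4).

If $\Gamma$ is not bipartite, then $N_w=N_v^n$ for some $n\in N$. Conjugation by $n$ preserves supports, so $\Lambda$ has only two vertices. It also induces an isomorphism between the two vertex groups of a component, and this differs from every gain by an inner automorphism. An admissible $T$-graph with two vertices is saturated, so $\Lambda\cong\Lambda_T$ and the type is TW.

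Since $N_v$ is self-normalising, $\Gamma$ is obtained from $D(\Lambda_T)^m$ by identifying all vertices with equal $N$-stabiliser. The graph $F(T)^m$ has the same description. This gives (5).

The converse statements follow from Lemmas 3–5 and Propositions 6 and 8. ∎

## 7. Proof of Theorem B

Since $A\le G^*$, Proposition 2 shows that $N$ is a minimal normal subgroup of $G^*$. It is the only one, because $C_G(N)=1$. It is transitive on each $G^*$-orbit, so these actions are faithful and quasiprimitive.

In particular, case (3) of [GL, Lemma 6.14] does not occur. The edge stabiliser proposed for it in [GL, Remark 5.5] is not maximal, since in the notation there it normalises $H\times H^g$.

The vertex type is read from $N_v$.

- Edge type AS gives vertex type AS.
- In type PA, $N_v$ is subdirect in $\prod H_i$ with $1<H_i<T_i$. The vertex type is PA.
- In types SD and CD, $N_v$ has $m|U|\ge3$ strips. The vertex type is CD. The graph is bipartite, so $G$ is not vertex-primitive.
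- In type TW, $N_v$ has $m|U|$ strips. The vertex type is SD or CD.

Suppose the combination (TW, SD) is biprimitive. Then $m=1$ and $\Lambda$ is saturated with two vertices. Partition its edges by their gains modulo inner automorphisms. The product of the projections of $N_v$ to the parts is a proper $G_v$-invariant subgroup of $N$. By primitivity of $G^*$ there is only one part, so $\Lambda\cong\Lambda_T$. But then the fold $F(T)$ gives blocks of size 2, a contradiction.

It remains to give examples. The four vertex-primitive entries are realised by:

- $K_5$ with the group $S_5$;
- the square of the $M_{12}.2$-graph in [GL, Example 2.7], whose socle is not arc-transitive;
- $F(T)$ and $F(T)^2$.

Here we use Lemma 5 and Proposition 6. The five biprimitive entries are realised by:

- the Heawood graph and its square;
- $D(\Lambda)$ and $D(\Lambda)^2$, where $\Lambda$ is constant on $K_{3,3}$;
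- $D(\Lambda)$, where $\Lambda$ is as in Example 7.

In these two $T$-graphs, a vertex stabiliser is primitive on the edges at that vertex. The overgroups of $P_U$ correspond to refinements of the partition of $I$ by ends in $U$. Together with Lemma 5, this shows that $G^*$ is primitive on each half in all five examples.

A nontrivial block system other than the bipartition would then have blocks of size 2 meeting both halves. This would make $N_v$ and $N_w$ conjugate in $N$. They are not conjugate: point and line stabilisers are not conjugate in $\mathrm{GL}_3(2)$, and in the other examples the strips have different supports. ∎

## 8. Proof of Theorem C

**(a)** Put $X=\operatorname{Aut}\Gamma$. Then $(\Gamma,X)$ is a pair. Write $M=\operatorname{soc}X=S_1\times\dots\times S_l$, with each $S_j\cong S$ simple.

The graph of a pair has both adjacent and disjoint edges. So its group never contains the alternating group on the edges. Hence, if $l=1$, then $k=1$ by (I1). Assume $l\ge2$.

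We first show that $N\le M$, by a counting argument of Praeger [P]. Otherwise $N\cap M=1$, and $N$ embeds in $\operatorname{Out}S\wr\operatorname{Sym}(l)$. As $\operatorname{Out}S$ is soluble, $N$ embeds in $\operatorname{Sym}(l)$. So the number of edges divides $l!$. But this number is either an $l$th power or $|S|^j$ with $j\ge l/2$. It is therefore divisible by $p^l$ for some prime $p$, whereas $l!$ is not.

By Proposition 2 applied to $MG$, the group $G$ is transitive on the $S_j$. We now consider the type of $X$.

*Type TW.* Here $M$ is regular and $N$ is transitive, so $N=M$.

*Type SD or CD.* By Theorem A, the strips of $M_e$ have supports of a common size $s\ge9$. The projections $N_j$ of $N$ to the $S_j$ all have the same order.

Suppose they are proper. Project $M=NM_e$ onto the support of one strip of $M_e$. This shows that the strip, a copy of $S$, is transitive on the product of $s$ coset spaces $[S_j:N_j]$. That contradicts (I2).

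So $N$ is subdirect in $M$. Its strips have supports of a common size $t$, and edge-transitivity gives $|S|^{l/t}\ge|S|^{l-l/s}$. Hence $t=1$ and $N=M$.

*Type PA.* The edge set is $\prod\Delta_j$, where $\Delta_j=[S_j:(S_j)_e]$. By §5, $\Delta_1$ is the edge set of a bipartite almost simple pair $(\Sigma,B)$, where $B$ is induced by $N_X(S_1)$.

Let $B_0\le B$ be induced by $N_G(S_1)$. It is primitive on $\Delta_1$, since the $G$-translates of a nontrivial block system would give a $G$-invariant product partition of the edges of $\Gamma$. By Proposition 2 and (I1), $B_0$ is almost simple. The image of $N$ on $\Delta_1$ is normal in $B_0$ and is a product of copies of $T$. So it is the simple group $\operatorname{soc}B_0$.

Thus exactly one factor $T_i$ of $N$ acts nontrivially on each $\Delta_j$. Each $T_i$ is therefore transitive on the product of the $\Delta_j$ that it moves. If there were two or more of these, (I2) would make $T_i$ primitive on each. This is impossible, because $S_1$ preserves the partition of the edges of $\Sigma$ by their ends in one half.

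So $k=l$, and $T_i\le S_i$ after renumbering. The socle of $B_0$ is not regular, so $G$ has type PA.

**(b), (c)** Let $\Gamma$ be $D(\Lambda)^m$, or $F(T)^m$ with $\Lambda=\Lambda_T$. By (a), $\operatorname{soc}X=N(m\Lambda)=:N$. The group $X_e$ acts faithfully on $N$ and preserves $\{N_v,N_w\}$. So $X_e\le\operatorname{Aut}(m\Lambda)$.

Conversely, $\operatorname{Aut}(m\Lambda)$ acts on $D(m\Lambda)$ and fixes $e$. It also acts on the fold that identifies all vertices with equal $N$-stabiliser. Hence $X=N\operatorname{Aut}(m\Lambda)$.

The graph determines $X$, hence $(N;\{N_v,N_w\})$, and hence $m\Lambda$, up to isomorphism.

Finally, $\operatorname{Aut}\Lambda_T$ is generated by the swap of the two vertices and the pairs $(\alpha,\beta)\in(\operatorname{Aut}T)^2$ with $\alpha\beta^{-1}$ inner. This group is $(T\times T).(\operatorname{Out}T\times C_2)$. ∎

## 9. Proof of Corollary D

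Suppose $G$ is not almost simple. In type PA, §5 shows that $d$ is divisible by $|L_1:R_1|^k$, where $|L_1:R_1|\ge3$ and $k\ge2$. In the other types, Theorem A shows that $|T|$ divides $d$. So $d\ge9$ and $d$ is not square-free. The square of the Heawood graph has valency 9 and type PA.

Now suppose also that $G$ is 2-arc-transitive. The normal subgroup $N_v$ of $G_v$ moves $w$, so it is transitive on the neighbours of $v$. The group $A$ is transitive on the neighbours other than $w$. Hence the groups $N_e\cap N_e^x$, for $x\in N_v\setminus N_e$, all have the same order.

- *Type PA.* Take $x\in L_1\setminus R_1$ and $y\in L_2\setminus R_2$. Since $R_2$ is self-normalising, $N_e\cap N_e^{xy}$ is smaller than $N_e\cap N_e^x$.
- *Types SD and CD.* Take $x=t\ne1$ in a single vertex group. Then $|N_e\cap N_e^x|=|C_T(t)|\,|T|^{m-1}$. So $|C_T(t)|$ does not depend on $t\ne1$. Choosing $t$ central in each Sylow subgroup in turn gives $|C_T(t)|=|T|$.
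- *Type TW.* Here $N_e=1$, so $A$ acts transitively by conjugation on $N_v\setminus\{1\}$. But $N_v$ is a power of $T$, and has elements of different prime orders.

Each case is a contradiction. ∎
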